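\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Rg}{\mathcal R}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diam}{\operatorname{diam}}

\title[Collinear dendrites with any number of maps]{Uneven spacing and collinear self-similar dendrites\\ with any number of maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Consider the attractor $K\subset\mathbb C$ of $n$ similarities with a common
non-real multiplier $\lambda$ and collinear fixed points. Espigul\'e proved
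that evenly spaced fixed points never give a dendrite when $n\ge7$, and
asked whether uneven spacing can. We show that it can for every $n\ge7$,
and that it suffices to move the last fixed point by an arbitrarily small
amount. We also prove a restriction that holds for all spacings, with no
separation hypothesis. If $K$ is a dendrite, then
$1/|\lambda|=\sqrt n+O(1)$, and the ratio of the smallest to the largest
gap between consecutive fixed points is at least $1-2/\sqrt n-O(1/n)$.
Explicit algebraic examples show that the order $1/\sqrt n$ is optimal.
Thus the number of maps is bounded for each fixed gap ratio, but not
uniformly in the ratio.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $c\in\C\setminus\R$ with $|c|>1$, put $\lambda=1/c$, and let
$D=\{0=d_0<d_1<\dots<d_{n-1}\}$ be a set of $n\ge2$ real digits. The maps
$z\mapsto\lambda z+d_i$ have the attractor
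\begin{equation}\label{eq:attractor}
 K=E(c,D)=\Bigl\{\sum_{j\ge0}t_j\lambda^j:t_j\in D\Bigr\}
 =\bigcup_{i=0}^{n-1}P_i,\qquad P_i=d_i+\lambda K.
\end{equation}
After an affine change of coordinate, this covers every system of $n$
distinct contracting similarities with a common non-real multiplier and
collinear fixed points. We call the sets $P_i$ the \emph{pieces} and the
numbers $d_{i+1}-d_i$ the \emph{gaps}. The gaps are proportional to the
distances between consecutive fixed points.

We ask when $K$ can be a \emph{dendrite}, that is, a locally connected
continuum without simple closed curves. For equal gaps, Espigul\'e proved
that some non-real $c$ gives a dendrite if and only if $2\le n\le6$
\cite[Theorem~1.1]{Esp}. His paper closes with the question whether
unevenly spaced fixed points allow seven or more maps. They allow any
number, and one displaced point is enough.

\begin{theorem}[Dendrites at every alphabet size]\label{thm:main}
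Let $n\ge7$. There are arbitrarily small real numbers $\varepsilon\ne0$, of
either sign, such that for
\[
 D_\varepsilon=\{0,1,\dots,n-2,\ n-1+\varepsilon\}
\]
and a suitable non-real $c$, the attractor $E(c,D_\varepsilon)$ is a
dendrite. In it, $P_i\cap P_j$ is a single point if $|i-j|=1$ and is empty
if $|i-j|\ge2$.
\end{theorem}

Together with the examples of \cite{Esp}, this gives non-real collinear
dendrites for all $n\ge2$. It also shows that at no alphabet size $n\ge7$
does the exclusion in \cite{Esp} extend to a neighborhood of the evenly
spaced digit set.

For two maps the question of spacing does not arise. That family goes back
to Barnsley and Harrington~\cite{BH}, and its dendrites were studied by
Ero\u{g}lu, Rohde, and Solomyak~\cite{ERS} and by Calegari and
Walker~\cite{CW}. Larger evenly spaced alphabets were treated by
Bousch~\cite{Bousch} and by Espigul\'e, Juher, and Salda\~na~\cite{EJS}.
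For integer matrices, the connectedness of self-affine sets with
non-consecutive collinear digits was examined by Leung and Luo~\cite{LL}
and by Liu, Luo, and Xie~\cite{LLX}.

Although no bound on $n$ survives, arbitrary spacings do obey a strong
restriction. Let $g_{\min}$ and $g_{\max}$ be the extreme gaps, and
measure the unevenness of $D$ by
\[
 \vartheta(D)=1-g_{\min}/g_{\max}.
\]

\begin{theorem}[Uniform gap bound]\label{thm:gaps}
If $c\notin\R$ and $E(c,D)$ is a dendrite, then
\[
 |c|=\sqrt n+O(1),\qquad \vartheta(D)\le\frac2{\sqrt n}+O\Bigl(\frac1n\Bigr),
\]
with absolute implied constants. For infinitely many $n$ there are such
dendrites with $\vartheta(D)=(\frac12+o(1))/\sqrt n$.
\end{theorem}

No separation condition is assumed here. A dendrite with $\vartheta(D)=0$
has $n\le6$ by \cite{Esp}, and one with $\vartheta(D)=\vartheta>0$ has
$n\le4\vartheta^{-2}+O(\vartheta^{-1})$ by Theorem~\ref{thm:gaps}. The
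exponent $-2$ cannot be improved. We do not determine the best constant.

Theorem~\ref{thm:gaps} follows by comparing two estimates for the
intersection of neighboring pieces. Uniqueness of arcs makes this
intersection short, whereas a small gap makes it long. For
Theorem~\ref{thm:main}, we start from an evenly spaced system whose
neighboring pieces touch several times, because some digit differences
occur more than once in $D_0$. After the last digit is moved, every nonzero
difference involving it occurs only once. We construct one contact for the
gap $1$ and one for the gap $1+\varepsilon$ from these differences alone.
This imposes four real equations on the three real unknowns in
$(c,\varepsilon)$. The extra equation is solved by choosing infinitely many
digits, in a pattern that rules out every other contact.

\subsection*{Relation to other work}
We use the translation parallelogram lemma of \cite{Esp}, and the crossing
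argument of Bousch as presented there. The coordinates in
Sections~\ref{sec:contacts} and~\ref{sec:topology} and the nearest-digit
step in Section~\ref{sec:gaps} adapt to uneven digits the enclosure and the
self-covering parallelogram of Espigul\'e and Juher; see
\cite[Sections~2.2--2.3]{EspQ}, and \cite{SX,EJS} for earlier coverings.
For $n=7,8,9$ we perturb quadratic parameters from \cite{Esp}, whose
evenly spaced contact sets are computed in \cite{EspQ}. The extra equation
is solved by the method of recurrent compact sets of Moreira and
Yoccoz~\cite{MY}, which Takahashi~\cite{Tak} applied to projections of
planar self-similar sets. None of our proofs relies on machine computation.

\section{Contacts and difference expansions}\label{sec:contacts}

Throughout, write
\[
 h=n-1,\qquad \Delta=d_h,\qquad r=|c|,\qquad A=2\operatorname{Re}c,\qquad B=r^2,
\]
so that $1-A\lambda+B\lambda^2=0$ and $|A|<2r$. A \emph{relation} is a
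sequence $(e_j)_{j\ge0}$ in $D-D$ with $e_0>0$ and
$\sum_je_j\lambda^j=0$. For $i<i'$, the pieces $P_i$ and $P_{i'}$ meet
exactly when some relation begins with $d_{i'}-d_i$.

The following criterion is standard; compare \cite{BK} and
\cite[Section~7]{Esp}.

\begin{lemma}[Singleton contacts]\label{lem:singleton}
Suppose that no relation begins with a sum of two or more consecutive
gaps, that each gap begins exactly one relation, and that every later term
of these relations is the difference of exactly one ordered pair of digits.
Then neighboring pieces share exactly one point, all other pairs are
disjoint, and $K$ is a dendrite.
\end{lemma}

\begin{proof}
Subtracting two addresses of a common point of two pieces gives a relation,
and by hypothesis the relation determines both addresses. This proves the
statements on intersections. The intersection graph is connected, so $K$ is
a locally connected continuum by Hata's theorem~\cite{Hata}. A simple closed
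curve in $K$ stays connected when the point of $P_i\cap P_{i+1}$ is removed.
It therefore lies in $P_0\cup\dots\cup P_i$ or in
$P_{i+1}\cup\dots\cup P_h$. As this holds for all $i$, it lies in one piece.
Then $K$ contains a simple closed curve $r$ times as large, and repeating
the argument contradicts the boundedness of $K$.
\end{proof}

Define $w_i$ and $W=W(c)$ by
\[
 \sum_{i\ge0}w_iz^i=\frac1{B-Az+z^2}=\frac1{(c-z)(\bar c-z)},
 \qquad W=\sum_{i\ge0}|w_i|.
\]
The \emph{states} of a bounded real sequence $(e_j)_{j\ge0}$ are the numbers
\[
 x_j=\sum_{i\ge0}w_ie_{j+2+i}\quad(j\ge-2);\qquad\text{thus}\quad
 |x_j|\le W\sup_{i\ge j+2}|e_i|.
\]

\begin{lemma}[States]\label{lem:states}
The states form the only bounded solution of
\begin{equation}\label{eq:recursion}
 x_j=Ax_{j-1}-Bx_{j-2}+e_j\qquad(j\ge0),
\end{equation}
and $\sum_je_j\lambda^j=Bx_{-2}-cx_{-1}$. In particular, this sum vanishes
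if and only if $x_{-2}=x_{-1}=0$. The function $W$ is continuous, and
\begin{equation}\label{eq:W}
 B^{-1}\le W\le(r-1)^{-2},\qquad (B-|A|-1)W\le1.
\end{equation}
\end{lemma}

\begin{proof}
With $w_{-1}=w_{-2}=0$, the number $Bw_i-Aw_{i-1}+w_{i-2}$ is $1$ for $i=0$
and $0$ for $i>0$. This gives \eqref{eq:recursion}, $w_0=1/B$, and
$BW\le1+(|A|+1)W$. A nonzero solution of the homogeneous recursion is a
combination of $c^j$ and $\bar c^j$, hence unbounded. Multiplying
\eqref{eq:recursion} by $\lambda^j$ and summing gives the formula for the
sum, since $B\lambda-A=-c$. Finally, $|w_i|\le(i+1)r^{-i-2}$, which gives
continuity and the bound $(r-1)^{-2}$.
\end{proof}

Put $X=\Delta W$. Every relation satisfies $|x_j|\le X$ and
\begin{equation}\label{eq:first}
 e_0=x_0\le X.
\end{equation}

\section{The topological obstruction}\label{sec:topology}

Two points $z,z'$ of a dendrite are joined by a unique arc $[z,z']$, and
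every subcontinuum containing both points contains that arc~\cite{CC}. We
also need the following result.

\begin{lemma}[Translation parallelogram, {\cite[Lemma~3.1]{Esp}}]\label{lem:parallelogram}
Let $u,v\in\C$ be linearly independent over $\R$. If $\alpha$ is a path
from $z$ to $z+u$ and $\beta$ is a path from $z$ to $z+v$, then no planar
dendrite contains all of $\alpha$, $\beta$, $\alpha+v$, and $\beta+u$.
\end{lemma}

Use the real-linear coordinates
\[
 p(z)=\frac{\im(cz)}{\im c},\qquad q(z)=\frac{\im z}{\im c}.
\]
Lemma~\ref{lem:states} gives $q(\sum_je_j\lambda^j)=-x_{-1}$, so
$\diam q(K)=X$. Moreover, $p(P_i)=d_i+q(K)$. If $K$ is connected, these sets
are intervals of length $X$ with connected union, and therefore
\begin{equation}\label{eq:gmax}
 g_{\max}\le X.
\end{equation}

\begin{proposition}[Short contacts]\label{prop:short}
Let $K$ be a dendrite. Then $r^4\ge n$, and for every positive $g\in D-D$
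the set $Q=K\cap(gc+K)$ is empty or satisfies
\[
 \diam p(Q)\le(6|A|+4)X.
\]
\end{proposition}

\begin{proof}
Put $v=gc$ and suppose that $Q\ne\varnothing$. Then $g=q(v)\le X$ and
$p(v)=Ag$. If $g=d_j-d_i$, the map $z\mapsto d_i+\lambda z$ carries $Q$
onto $P_i\cap P_j$. Hence $Q$ is a subcontinuum of $K$.

Suppose that $z\in P_0\cap(v+P_0)$. Then $z+d_1\in P_1\cap(v+P_1)$, so
$[z,z+d_1]\subseteq Q$. The paths $\alpha=[z,z+d_1]-v$ and
$\beta=[z-v,z]\subseteq P_0$ contradict Lemma~\ref{lem:parallelogram} with
$u=d_1$. Thus $g\notin\lambda^2(K-K)$, and this also holds when $Q$ is
empty. Since $0\in D$, the attractor of the maps
$z\mapsto\lambda^2z+d_i$ lies in $K$, so its $n$ pieces are disjoint. Its
dimension $\log n/\log r^2$ is at most $2$, which gives $r^4\ge n$.

Next we show that, for $z,z'\in K$,
\begin{equation}\label{eq:arc}
 |p(y)-p(z)|\le|p(z')-p(z)|+2X\qquad\text{for all }y\in[z,z'].
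\end{equation}
For each $m<h$, connectedness provides $i\le m<j$ with
$P_i\cap P_j\ne\varnothing$, and then $d_j-d_i\le X$. Consider the bounding
rectangle of the continuum $P_i\cup P_j$ in the coordinates $(p,q)$. Each
intermediate piece lies in this rectangle and joins its bottom to its top,
so it meets $P_i\cup P_j$. Hence $P_m$ and $P_{m+1}$ lie in a connected
union of pieces whose digits belong to $[d_m-X,d_m+X]$. Now let $z\in P_k$
and $z'\in P_{k'}$, say with $k\le k'$. Joining $P_k$ and these unions for
$k\le m<k'$ gives a subcontinuum containing $z$ and $z'$ on which
$p(z)-2X\le p\le p(z')+2X$. This proves \eqref{eq:arc}, and the case
$k>k'$ is symmetric.

Finally, suppose that $a,b\in Q$ and $p(b)-p(a)>(6|A|+4)X$. Since
$[a,b]\subseteq Q$, the arc $[a,b]-v$ lies in $K$, and so
\[
 [a,b]-v\subseteq[a-v,a]\cup[a,b]\cup[b,b-v].
\]
Choose $z\in[a,b]$ with $2p(z)=p(a)+p(b)$, and an integer $m$ with
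$X<mg\le2X$. For $0\le i\le m$, the number $p(z-iv)$ is more than
$(|A|+2)X$ away from $p(a)$ and $p(b)$. By \eqref{eq:arc}, the point $z-iv$
lies in neither $[a-v,a]$ nor $[b,b-v]$. Induction on $i$ gives
$z-mv\in[a,b]$. But $q(mv)=mg>\diam q(K)$, a contradiction.
\end{proof}

\section{The uniform gap bound}\label{sec:gaps}

\begin{proof}[Proof of the estimates in Theorem~\ref{thm:gaps}]
By \eqref{eq:W} and \eqref{eq:gmax},
\begin{equation}\label{eq:Delta}
 (B-|A|-1)X\le\Delta\le\min\{B,h\}\,X.
\end{equation}
In particular $r^2-2r-1<h$. So both estimates hold for bounded $n$, and we
may assume $n\ge19^4$. Then $r\ge19$ by Proposition~\ref{prop:short}. Put
\[
 Y=(B-|A|-\tfrac12)X,\qquad \eta=\frac{3|A|+1}{2B}X.
\]
Then $\eta\le X/2$ and $|A|\eta\le\frac{13}2X$.

Consecutive elements of $D-D$ are at most $X$ apart, and
$Y\le\Delta+X/2$. Thus, whenever $|Ax_{j-1}-Bx_{j-2}|\le Y$, some
$e_j\in D-D$ gives $|x_j|\le X/2$ in \eqref{eq:recursion}. This condition
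holds if $|x_{j-2}|\le X-\eta$ and $|x_{j-1}|\le X/2$. Any such pair of
states can therefore be continued to a bounded solution.

Suppose that a gap $g$ satisfies $Bg\le(B-|A|-7)X$. Let $d$ be any digit at
distance at least $(|A|+1)X$ from $0$ and $\Delta$. By \eqref{eq:gmax} there
is a digit $d'$ such that $x_1=Ag+d'-d$ lies in $[-\eta,X-\eta]$ if $A\ge0$,
or in $[\eta-X,\eta]$ if $A<0$. Then
\[
 -Y\le-|A|\eta-Bg\le Ax_1-Bg\le|A|X\le Y.
\]
Hence $x_{-2}=x_{-1}=0$, $x_0=g$, and $x_1$ extend to a bounded solution.
This gives a relation with $e_0=g$ and $e_1=d'-d$, so the piece
$d+\lambda K$ meets $gc+K$.

The digits $d$ just considered span a length of at least
$\Delta-2(|A|+2)X$. Consequently $Q=K\cap(gc+K)$ satisfies
\[
 \diam p(Q)\ge\Delta-(2|A|+5)X\ge(B-3|A|-6)X>(6|A|+4)X,
\]
because $B\ge19r>9|A|+10$. This contradicts Proposition~\ref{prop:short}.
We conclude that
\[
 g_{\min}>\Bigl(1-\frac2r-\frac7{r^2}\Bigr)X.
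\]
Since $hg_{\min}\le\Delta\le BX$, it follows that $h\le r^2+O(r)$. Together
with $r^2-2r-1<h$, this gives $r=\sqrt n+O(1)$. By \eqref{eq:gmax},
$\vartheta(D)<2/r+7/r^2=2/\sqrt n+O(1/n)$.
\end{proof}

The next proposition completes the proof of Theorem~\ref{thm:gaps}. As in
the examples of \cite{Esp}, its relations end in a constant extreme digit.

\begin{proposition}[Attainment of the order]\label{prop:explicit}
For an integer $m\ge2$, put
\[
 n=4m^2-2m+1,\quad A=2m+\sqrt{4m^2+4m-1},\quad
 c=\frac{A+i}2,\quad \varepsilon=\frac1{A+1}.
\]
Let the last $2m-2$ gaps of $D$ equal $1-\varepsilon$ and the others equal
$1$. Then $E(c,D)$ is a dendrite, and $\vartheta(D)\sqrt n\to\frac12$ as
$m\to\infty$.
\end{proposition}

\begin{proof}
The limit is clear, since $\vartheta(D)=\varepsilon$. Direct calculation gives
\[
 A=4m+1-2\varepsilon,\quad A\varepsilon=1-\varepsilon,\quad
 B\varepsilon=m,\quad A^2=4B-1,\quad \Delta=B-A+1.
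\]
A sum of $\ell$ consecutive gaps equals $\ell-j\varepsilon$ with
$0\le j\le2m-2$. Distinct elements of $D-D$ are therefore at least
$\varepsilon$ apart, and a sum involving gaps of both lengths comes from only
one pair of digits. By \eqref{eq:W},
\[
 X\le1+\frac{2r-A}{(r-1)^2}<1+\frac1{2r+A}<1+\varepsilon.
\]
So every relation has $e_0\in\{1,1-\varepsilon\}$, by \eqref{eq:first}.

Given a relation, put $y_j=1-x_j\in(-\varepsilon,2+\varepsilon)$. Then
\[
 y_j=Ay_{j-1}-By_{j-2}+(\Delta-e_j)\ge Ay_{j-1}-By_{j-2}.
\]
If $y_j=0$, then $y_{j+3}\ge(A^2-B)y_{j+1}$. Since
$(A^2-B)\varepsilon=3m-\varepsilon>3$, this forces
$|y_{j+1}|<\varepsilon$. Thus, if $y_j=0$ and some element of $D-D$ gives
$y_{j+1}=0$, that element is the only possible value of $e_{j+1}$. For
$e_0=1$ we have $y_0=0$, and the only relation is
\[
 \bigl(1,\ -(4m-2\varepsilon),\ \Delta,\ \Delta,\dots\bigr).
\]

For $e_0=1-\varepsilon$ we have $y_0=\varepsilon$ and
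$y_1=-e_1-(4m-1-\varepsilon)$. Hence $y_1=0$, or $y_1=\varepsilon$, or
$y_1\ge1-(2m-3)\varepsilon$. In the last case $y_2\ge Ay_1-m>m+3$, which is
impossible. If $y_1=\varepsilon$, then
$y_2=(\Delta-e_2)-(m-1)-\varepsilon$, so $\Delta-e_2>m-1$. As $\Delta-e_2$
is a sum of gaps, it is then at least $m(1-\varepsilon)$. This gives
$y_2\ge1-(m+1)\varepsilon$ and $y_3\ge Ay_2-m>2m-1\ge3$, which is again
impossible. Thus $y_1=0$, and the only relation is
\[
 \bigl(1-\varepsilon,\ -(4m-1-\varepsilon),\ \Delta-m,\ \Delta,\ \Delta,\dots\bigr).
\]
In both relations, every term after the first involves gaps of both
lengths. Lemma~\ref{lem:singleton} applies.
\end{proof}

\section{Moving the last digit}\label{sec:perturbation}

From now on we fix a non-real base parameter $c_0=1/\lambda_0$. The symbols
$A$, $B$, $W$ and the states refer to $c_0$, and $X=hW$. We assume that
\begin{equation}\label{eq:base}
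 |c_0|>3,\qquad X<2,\qquad \arg c_0\notin\pi\Q,\qquad F(\lambda_0)=0,
\end{equation}
where $F(z)=1+\sum_{j\ge1}a^0_jz^j$ has integer coefficients in $[-h,h]$.
The zero $\lambda_0$ is simple. Indeed, by Lemma~\ref{lem:states},
$F(z)=(1-Az+Bz^2)\sum_{j\ge0}x_jz^j$ with $x_0=1$ and $|x_j|<2$, and the
second factor has no zero in $|z|<1/3$.

\subsection{Recurrent sets}

For an integer $N\ge1$ let $I_N=\{-N/2,-N/2+1,\dots,N/2\}$. On
$S^1\times\R$ define
\[
 T_{\lambda,d}(\omega,y)=\Bigl(\frac{\omega\lambda}{|\lambda|},\
 \frac{y+d\im\omega}{|\lambda|}\Bigr)\qquad(d\in I_N).
\]
Call a compact set $\Lambda\subset S^1\times\R$ \emph{$N$-recurrent} if its
interior meets $S^1\times\{0\}$, and each of its points is sent into its
interior by a map $T_{\lambda_0,d}$ or by a composition of two such maps.

\begin{lemma}[Existence of recurrent sets]\label{lem:recurrent}
An $N$-recurrent set exists in each of the following cases:
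\begin{enumerate}
\item $A\ge1$ and $N\ge\max\{A-1,\,B-A+1\}$;
\item $1.5\le A\le1.59$, $N\ge7$, and $10.75\le B\le N+4$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\omega\in S^1$ put $t_j=\im(\omega\lambda_0^j)$. Then
$t_{j-1}=At_j-Bt_{j+1}$, and consecutive terms do not both vanish. Let
$s_j=t_{j-1}/t_j\in\R\cup\{\infty\}$. In case (1) put $\chi=0$. In case (2)
let $\chi$ be a continuous function with values in $[0,1]$ that equals $1$
on $[1,2]$ and vanishes outside $(0.9,2.1)$. Define
\[
 \ell_j=N|t_j|+\sum_{i>j}\bigl(N-2\chi(s_i)\bigr)|t_i|.
\]
These are positive continuous functions of $\omega$, and
$\ell_{j+1}(\omega)=|\lambda_0|\,\ell_j(\omega\lambda_0/|\lambda_0|)$.

\smallskip
\emph{Case (1).}
Summing the recursion gives $t_0=(A-1)t_1-(B-A+1)\sum_{j\ge2}t_j$. The last
sum has terms of both signs, so $|t_0|<\ell_1$ for every $\omega$. Choose
$\eta>0$ so small that $\ell_0>\eta$ and $|t_0|<\ell_1-\eta|\lambda_0|$ on
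$S^1$. The open intervals of length $\ell_1-\eta|\lambda_0|$ centered at the
points of $t_0I_N$ then cover a centered open interval of length
\begin{equation}\label{eq:onestep}
 N|t_0|+\ell_1-\eta|\lambda_0|>\ell_0-\eta.
\end{equation}
Hence $\{(\omega,y):2|y|\le\ell_0-\eta\}$ is $N$-recurrent.

\smallskip
\emph{Case (2): two inequalities.}
We claim that
\begin{equation}\label{eq:cover}
 \ell_1>|t_0|\quad\text{if }s_0\notin(1,2),\qquad
 \ell_1>\max\{s_0-1,\,2-s_0\}\,|t_0|\quad\text{if }s_0\in[1,2].
\end{equation}
The case $t_0=0$ is trivial, so by homogeneity take $t_0=1$. Put $u=A-1$ and
$\zeta=A-s_0$. Then $s_0\in[1,2]$ means $\zeta\in[u-1,u]$, and
\[
 t_1=\frac\zeta B,\qquad t_2=-\frac{1-A\zeta/B}B,\qquad
 t_3=-\frac{A+\zeta(1-A^2/B)}{B^2}.
\]
We always have $B\ell_1\ge N|\zeta|+(N-2)(1-A\zeta/B)$. As $A/B<0.15$, the
right side is at least $1.9N-2$ for $\zeta\le-0.9$, and at least $1.85N-1.7$
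for $\zeta\ge1$. Both numbers exceed $N+4$, so $\ell_1>1$ in these ranges.

For $-0.9\le\zeta\le1$ we have $s_2\le0.9$ and $s_3>3$, so
$\chi(s_2)=\chi(s_3)=0$. Therefore
\[
 \ell_1\ge N(|t_1|-t_2-t_3)=f(\zeta):=\frac NB
 \Bigl(1+|\zeta|+\frac{A-u\zeta}B-\frac{A^2\zeta}{B^2}\Bigr).
\]
On each side of $0$, the function $f$ is affine and increases with $|\zeta|$.
At $\zeta=u-1$ the bracket is at least
$2-u+(1+2u-u^2)/B\ge1.41+1.83/B$. At $\zeta=u$ it is at least $1.5+1/B$,
which is larger still. Since
\[
 N\bigl(1.41(N+4)+1.83\bigr)-(N+4)^2=0.41N^2-0.53N-16>0\qquad(N\ge7),
\]
we obtain $f(u-1)>1$ and $f(u)>1$. This proves the first inequality in
\eqref{eq:cover}. The right side of the second is convex in $\zeta$, so it
suffices to compare it with $f$ at $\zeta=u-1$, $u$, and $0$. Its values
there are $1$, $1$, and $u$, and $f(0)\ge7/11>u$.

\smallskip
\emph{Case (2): recurrence.}
By compactness, choose $\eta>0$ so small that $\ell_0>\eta$ and
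\eqref{eq:cover} holds with $\ell_1-\eta|\lambda_0|$ in place of $\ell_1$.
Put
\[
 \Lambda=\{(\omega,y):s_0\notin(1,2),\ 2|y|\le\ell_0-\eta\},
\]
and let $(\omega,y)\in\Lambda$. If $s_1\notin[1,2]$, one map sends this point
into the interior of $\Lambda$, by \eqref{eq:onestep}.

Suppose that $s=s_1\in[1,2]$. Then $|t_2|=|A-s||t_1|/B$, so
$s_2\notin[1,2]$. For $0\le i<N$, the set $\{js+j':0\le j,j'\le N\}$ contains
the chain
\[
 is+1\le(i+1)s\le is+2\le(i+1)s+1\le\dots\le is+N\le(i+1)s+N-1,
\]
whose steps are $s-1$ and $2-s$. These chains overlap and together run from
$1$ to $N(s+1)-1$. Apply the second inequality in \eqref{eq:cover} with
indices shifted by one. It shows that the open intervals of length
$\ell_2-\eta|\lambda_0|^2$ centered at the points of $t_0I_N+t_1I_N$ cover a
centered open interval of length
\[
 N|t_0|+(N-2)|t_1|+\ell_2-\eta|\lambda_0|^2>\ell_0-\eta.
\]
Here we used $\chi(s_1)=1$. So a composition of two maps sends $(\omega,y)$
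into the interior of $\Lambda$.
\end{proof}

\subsection{Rigid sequences and the perturbation}

Call a bounded integer sequence $\alpha=(\alpha_j)_{j\ge0}$ \emph{rigid} if
every integer sequence $b$ with
\[
 |b_j|\le h\quad(j\ge0),\qquad \sum_jb_j\lambda_0^j=\sum_j\alpha_j\lambda_0^j
\]
satisfies $b_0=\alpha_0$. The entries of $\alpha$ may exceed $h$ in absolute
value. To test rigidity, let $x_j$ and $y_j$ be the states of $\alpha$ and
$b$, and put $\nu=b-\alpha$. Lemma~\ref{lem:states} gives $|y_j|\le X$ and
\begin{equation}\label{eq:test}
 y_0=x_0+\nu_0,\qquad y_1=x_1+A\nu_0+\nu_1,\qquad
 y_2=x_2+(A^2-B)\nu_0+A\nu_1+\nu_2.
\end{equation}

The next proposition is the main step. Its sequences $a$ and $a'$ will be
the integer parts of the relations for the gaps $1$ and $1+\varepsilon$.
We will have $\varepsilon\approx\mu\lambda^k$, so dropping $\varepsilon$
from the $j$th term must be compensated at position $j+k$. Condition (S3)
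makes this compensation impossible.

\begin{proposition}[Perturbation]\label{prop:perturbation}
Assume \eqref{eq:base}. Let $\mu,N\ge1$ be integers, and suppose that an
$N$-recurrent set exists. Let $(\kappa_j)$ be a real sequence of period $4$,
and let $\Rg$ be a uniformly bounded family of rigid sequences that is closed
in the product topology.

Suppose that for all large $L\equiv0\pmod4$, all $k\equiv3\pmod4$ large in
terms of $L$, and all sequences $\delta=(\delta_j)_{j\ge k+L}$ in $I_N$, we
are given sequences $(a_j)_{j\ge1}$ and $(a'_j)_{j\ge1}$ of nonzero integers
in $[-h,h]$ with the following properties.
\begin{enumerate}
\item[(S1)] For $j<k+L$, the entries $a_j,a'_j$ do not depend on $\delta$,
and they are equal except that $a_k-a'_k=\mu$. For $j\le k-2$, they equal
$a^0_j$.
\item[(S2)] For $j\ge k+L$, the entries $a_j,a'_j$ depend on $\delta$ only
through $\delta_j$, their signs do not depend on $\delta$, and
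$a_j-a'_j=\delta_j+\kappa_j$.
\item[(S3)] For $\alpha\in\{a,a'\}$ and $S\subseteq\{j:|\alpha_j|<h\}$, form
$\alpha^S$ by adding $\mu\sgn\alpha_j$ to the entry $\alpha_{j+k}$ for each
$j\in S$. Then $|\alpha^S_{j+k}|>h$ for all $j\in S$, and every tail
$(\alpha^S_{m+j})_{j\ge0}$, $m\ge1$, belongs to $\Rg$.
\end{enumerate}
Then the conclusion of Theorem~\ref{thm:main} holds for $n=h+1$.
\end{proposition}

\begin{proof}
Choose a closed disk $U$ about $\lambda_0$, disjoint from $\R$, on which
$|F'-F'(\lambda_0)|\le|F'(\lambda_0)|/4$ and $|z|\le\rho$ for some
$\rho<1$. We fix $L$ first and then let $k\to\infty$. Constants in $O(\cdot)$
do not depend on $L$, $k$, $\delta$, or the indices $J$ and $m$ below. Terms
$o(1)$ tend to zero as $k\to\infty$, uniformly in $\delta$, $J$, and $m$.

\smallskip
\emph{Solving with complex $\varepsilon$.}
Put $s_j=\sgn a_j$ and $s'_j=\sgn a'_j$. We want to solve
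\begin{equation}\label{eq:two}
 1+\sum_{j\ge1}(a_j+\varepsilon s_j)\lambda^j=0,\qquad
 1+\varepsilon+\sum_{j\ge1}(a'_j+\varepsilon s'_j)\lambda^j=0.
\end{equation}
For $\lambda\in U$ and large $k$, this system is equivalent to
$\varepsilon=\Phi_\delta(\lambda)$ and $H_\delta(\lambda)=0$, where
\[
 \Phi_\delta(z)=\frac{\sum_{j\ge k}(a_j-a'_j)z^j}{1+\sum_{j\ge k}(s'_j-s_j)z^j},
 \qquad H_\delta(z)=1+\sum_{j\ge1}\bigl(a_j+\Phi_\delta(z)s_j\bigr)z^j.
\]
On $U$ we have $H_\delta=F+O(\rho^k)$, $H'_\delta=F'+o(1)$, and
$\Phi'_\delta=o(1)$. Hence, for large $k$,
\[
 |H_\delta(z)-H_\delta(z')|\ge\tfrac12|F'(\lambda_0)|\,|z-z'|\qquad(z,z'\in U).
\]
By Rouch\'e's theorem, $H_\delta$ has exactly one zero
$\lambda=\lambda(\delta)$ in $U$, and $\lambda=\lambda_0+O(\rho^k)$. Put
$\varepsilon(\delta)=\Phi_\delta(\lambda)$. By (S1) and (S2),
\begin{equation}\label{eq:eps}
 \varepsilon(\delta)-\sum_{j\ge k+L}\delta_j\lambda^j=\lambda^k(\beta+o(1)),
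 \qquad \beta=\mu+\sum_{i\ge L}\kappa_{i+3}\lambda_0^i.
\end{equation}
In particular,
\begin{equation}\label{eq:eps2}
 \varepsilon(\delta)=\lambda^k\bigl(\mu+O(\rho^L)+o(1)\bigr).
\end{equation}

Suppose that $\delta^*$ agrees with $\delta$ at all indices below some
$J\ge k+L$. Then $H_{\delta^*}(\lambda)=O(|\lambda|^J)$, so
$\lambda(\delta^*)-\lambda=O(|\lambda|^J)$. The functions $\Phi_\delta$ and
$\Phi_{\delta^*}$ have the same denominator $1+o(1)$, and
$\Phi'_{\delta^*}=o(1)$. Therefore
\begin{equation}\label{eq:linear}
 \varepsilon(\delta^*)-\varepsilon(\delta)
 =\sum_{j\ge J}(\delta^*_j-\delta_j)\lambda^j+o(1)|\lambda|^J.
\end{equation}

\smallskip
\emph{Making $\varepsilon$ real.}
For $J\ge k+L$ and $\lambda=\lambda(\delta)$, put
\[
 Z_J(\delta)=\Bigl(\frac{\lambda^J}{|\lambda|^J},\
 |\lambda|^{-J}\im\Bigl(\varepsilon(\delta)-\sum_{j\ge J}\delta_j\lambda^j\Bigr)\Bigr).
\]
Then $Z_{J+1}(\delta)=T_{\lambda,\delta_J}Z_J(\delta)$. Let $\Lambda$ be
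$N$-recurrent, with $(\omega_0,0)$ in its interior. If
$Z_J(\delta)\in\Lambda$ and $\delta^*$ agrees with $\delta$ below $J$, then
\begin{equation}\label{eq:stable}
 Z_J(\delta^*)=Z_J(\delta)+o(1).
\end{equation}
This follows from \eqref{eq:linear}, since replacing $\lambda$ by
$\lambda(\delta^*)$ changes $\lambda^J$ and $\sum_{j\ge J}\delta^*_j\lambda^j$
by $O(J|\lambda|^{2J})$.

Fix a sign $\pm$. The powers of $\lambda_0^4/|\lambda_0|^4$ are dense in
$S^1$, and $\beta\to\mu$ as $L\to\infty$. So there are arbitrarily large
$L\equiv0\pmod4$ for which the point
$(\pm\bar\beta\lambda_0^L/|\beta\lambda_0^L|,0)$ is interior to $\Lambda$.
Fix such an $L$, and let $k\to\infty$ through values $k\equiv3\pmod4$ with
$\lambda_0^k\beta/|\lambda_0^k\beta|\to\pm1$. By \eqref{eq:eps} and
$(\lambda/\lambda_0)^k=1+o(1)$, the points $Z_{k+L}(\delta)$ tend to that
interior point. Thus $Z_{k+L}(\delta)\in\Lambda$ for large $k$.

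By compactness, the maps in the definition of recurrence can be chosen so
that the images stay a fixed distance from the complement of $\Lambda$. Let
$k$ be large and $Z_J(\delta)\in\Lambda$. By \eqref{eq:stable} and
$\lambda=\lambda_0+o(1)$, we can change $\delta_J$, or $\delta_J$ and
$\delta_{J+1}$, so that the new sequence has $Z_{J+1}\in\Lambda$ or
$Z_{J+2}\in\Lambda$, respectively. Repeating this determines all the digits.
For the limiting sequence $\delta$, \eqref{eq:stable} shows that $Z_J(\delta)$
is bounded along infinitely many $J$. Hence
$\im\varepsilon(\delta)=O(|\lambda|^J)$ for those $J$, and
$\varepsilon=\varepsilon(\delta)$ is real. By \eqref{eq:eps2}, it is nonzero,
has the chosen sign, and tends to zero as $k\to\infty$.

\smallskip
\emph{Uniqueness of the contacts.}
Take $c=1/\lambda(\delta)$. Each element of $D_\varepsilon-D_\varepsilon$ has
the form $b+\varepsilon\tau$, where $b\in[-h,h]$ is an integer,
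$\tau\in\{0,\sgn b\}$, and $\tau\ne0$ if $|b|=h$. Each such number with
$\tau\ne0$ is the difference of exactly one ordered pair of digits. Thus
\eqref{eq:two} gives two relations of the kind required in
Lemma~\ref{lem:singleton}. For large $k$ we have
$(h+\varepsilon)W(c)<2-|\varepsilon|$, so by \eqref{eq:first} every relation
begins with $1$ or $1+\varepsilon$. It remains to exclude a third relation.

Suppose there is one, with terms $b_j+\varepsilon\tau_j$ for $j\ge1$. Put
$\alpha=a$ if it begins with $1$, and $\alpha=a'$ otherwise. Subtracting the
corresponding equation in \eqref{eq:two} gives
\begin{equation}\label{eq:competitor}
 \sum_{j\ge1}(b_j-\alpha_j)\lambda^j
 =\varepsilon\sum_{j\ge1}(\sgn\alpha_j-\tau_j)\lambda^j.
\end{equation}
Let $m$ be the least element of the nonempty set
\[
 \{j:b_j\ne\alpha_j\}\cup\{j+k:\tau_j\ne\sgn\alpha_j\},
\]
and let $S=\{j<m:\tau_j\ne\sgn\alpha_j\}$. For $j\in S$ we have $j+k\ge m$
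and $b_j=\alpha_j$, hence $\tau_j=0$ and $|\alpha_j|<h$. So (S3) applies to
$S$. Moreover, $b_m\ne\alpha^S_m$. Indeed, if $m-k\in S$ then
$|\alpha^S_m|>h$, and otherwise $\alpha^S_m=\alpha_m\ne b_m$.

Divide \eqref{eq:competitor} by $\lambda^m$. The terms with $j\ge m$ on the
right contribute $O(|\varepsilon|)$. Use \eqref{eq:eps2} for the terms with
$j\in S$, and then replace $\lambda$ by $\lambda_0$. The result is
\[
 \sum_{j\ge0}(b_{m+j}-\alpha^S_{m+j})\lambda_0^j=O(\rho^L)+o(1).
\]
On the other hand, the pairs $(\hat\alpha,\hat b)$ of integer sequences with
$\hat\alpha\in\Rg$, $|\hat b_j|\le h$, and $\hat b_0\ne\hat\alpha_0$ form a
compact set. By rigidity, $|\sum_j(\hat b_j-\hat\alpha_j)\lambda_0^j|$ has a
positive minimum on this set, independent of $L$ and $k$. Taking $L$ large
and then $k$ large gives a contradiction. Lemma~\ref{lem:singleton} completes
the proof.
\end{proof}

\section{Examples at every alphabet size from seven on}\label{sec:examples}

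We prove Theorem~\ref{thm:main} by supplying the data for
Proposition~\ref{prop:perturbation}.

\subsection{Seven, eight, and nine maps}

For $h=6,7,8$, let $c_0$ be a root of $z^2-Az+B$ with
\[
 (A,B)=(6,11),\quad(7,13),\quad(7,14),
\]
respectively. Here $B-A+1=h$, so the constant sequence $h$ has all states
equal to $1$, and we may take $a^0=(1-A,h,h,\dots)$. The number
$2\cos(2\arg c_0)=A^2/B-2$ is rational but not an integer, so
$\arg c_0\notin\pi\Q$. Put $\mu=A-2$ and $N=2A-6$. The bound
$W\le(\sqrt B-1)^{-2}$ gives
\[
 X<9/8,\qquad \mu W<3/4
\]
in all three cases. Thus \eqref{eq:base} holds, and
Lemma~\ref{lem:recurrent}(1) provides an $N$-recurrent set.

Let $\Rg$ consist of the integer sequences bounded by $2h$ that satisfy, after
a possible change of overall sign, both of the conditions
\begin{equation}\label{eq:Rsmall}
 \bigl(\alpha_0\ge h\ \text{ or }\ x_0\ge\tfrac14\bigr),\qquad
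 \bigl(x_0\le-\tfrac14\ \text{ or }\ x_1+h-\alpha_1\le A-\tfrac98\bigr).
\end{equation}
This family is closed. In \eqref{eq:test}, the first condition excludes
$\nu_0\ge1$. The second excludes $\nu_0\le-1$, because $\nu_1\le h-\alpha_1$.
So the members of $\Rg$ are rigid.

Put $a_j=a'_j=a^0_j$ for $j\le k-2$. For $j\ge k-1$ put $a_j=a'_j=-h$, with
the following exceptions:
\begin{gather*}
 a_k=-h+\mu,\qquad a_{k+2}=a'_{k+2}=-h+2,\\
 a_j=-h+\max\{\delta_j,0\},\quad a'_j=-h+\max\{-\delta_j,0\}\qquad(j\ge k+L).
\end{gather*}
Then (S1) and (S2) hold with $\kappa=0$.

We check (S3). Entries of absolute value less than $h$ are negative, and they
occur only at $j=1$ or $j\ge k$. Since $N/2=\mu-1\ge2$, all entries with $j>k$
lie in $[-h,-h+\mu-1]$. Subtracting $\mu$ from such an entry takes it below
$-h$, as required. Write $x_j$ for the states of $\alpha^S$. The entries with
$j\ge k-1$ are within $\mu$ of $-h$, so
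\[
 |x_j|<2\quad(j\ge1),\qquad -\tfrac74\le x_j\le-\tfrac14\quad(j\ge k-2).
\]
Consider the tail of $\alpha^S$ beginning at $m$.

If $m\le k-2$, we use the tail itself. The first condition in
\eqref{eq:Rsmall} holds because $\alpha^S_m=h$ for $m\ge2$, while
$x_1=1+o(1)$. The second holds because $\alpha^S_{m+1}=h$ for $m\le k-3$,
while $x_{k-2}\le-1/4$.

If $m\ge k-1$, we use the negative of the tail. The first condition is clear,
and the second follows from
\[
 -x_{m+1}+h+\alpha^S_{m+1}\le A-\tfrac98.
\]
For $m\ge k$, the left side is at most $\frac74+\mu-1=A-\frac54$. For $m=k-1$,
note that $\alpha^S$ agrees with $\alpha$ at the positions
$k+2,\dots,k+L-1$ once $k\ge L$. Hence
$-x_k=1-2/B+O(|\lambda_0|^L)\le\frac78$ for large $L$, and the left side is at
most $\frac78+\mu=A-\frac98$. This proves (S3), and with it
Theorem~\ref{thm:main} for $n=7,8,9$.

\subsection{Ten or more maps}

For the remaining sizes we take a base parameter near the imaginary axis.

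\begin{lemma}[Base parameters]\label{lem:base}
For every $h\ge9$ there are an integer $M\in[2,h]$ and a non-real $c_0$ such
that \eqref{eq:base} holds with
\[
 a^0=(-1,h,M,-h,-h,h,h,-h,-h,\dots),
\]
and
\begin{equation}\label{eq:AB}
 1.5\le A\le1.59,\qquad h+A^2-A+1\le B\le h+2,\qquad W\le\frac1{h-0.75}.
\end{equation}
\end{lemma}

\begin{proof}
Let $u\in[0.5,0.59]$ and $A=1+u$. We first solve
\[
 \xi=\frac{h(C+A)}{C^2+A^2},\qquad\text{where }C=h+Au+\xi-1,
\]
for $\xi\in[1,1.05]$. The right side decreases as $\xi$ increases. At $\xi=1$
it exceeds $1$, since $h(1-u)>A(1+u^2)$. At $\xi=1.05$ it is less than $1.05$,
since then
\[
 h(C+A)-C^2-A^2\le0.7h-2.89<0.05h^2.
\]
So there is a unique solution $\xi\in(1,1.05)$, and it is continuous in $u$.
Put
\[
 B=C+1,\qquad v=\frac{h(C-A)}{C^2+A^2},\qquad M(u)=Bu+A\xi-v.
\]
Then
\begin{equation}\label{eq:xiv}
 C\xi-Av=h=Cv+A\xi,\qquad B(\xi-1)=A(v-u),\qquad M(u)-h=B(u-v).
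\end{equation}
In particular, $v>u$ and $M(u)<h$. Also $\xi+v=2hC/(C^2+A^2)<2$, so $v<1$ and
$M(u)>Bu>2$.

We have $M(u)=hu+u^2+u^3+(1+2u)\xi-v$. In the present range, $v$ is a
decreasing function of $A$ and of $C$, and both are larger at $u=0.59$ than at
$u=0.5$. Hence
\[
 M(0.59)-M(0.5)\ge0.81+0.17+(2.18-2.1)>1.
\]
Choose $u$ so that $M=M(u)$ is an integer, and let $c_0$ be a root of
$z^2-Az+B$. The bounds on $A$ and $B$ in \eqref{eq:AB} hold by construction.
They give $B-A-1\ge h-0.75$, so the bound on $W$ follows from \eqref{eq:W}.
Thus $c_0$ is non-real, $|c_0|>3$, and $X<1.1$. By \eqref{eq:xiv}, the sequence
\[
 (x_j)_{j\ge-2}=(0,0,1,u,-\xi,-v,\xi,v,-\xi,-v,\dots)
\]
solves \eqref{eq:recursion} with $e_0=1$ and $e_j=a^0_j$. Therefore
$F(\lambda_0)=0$.

Finally, $c_0$ is a root of the integer polynomial
\begin{multline*}
 z^5-z^4+(h+1)z^3+(M-1)z^2+M-h\\
 =(z^2-Az+B)\bigl(z^3+uz^2+(1-\xi)z+u-v\bigr).
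\end{multline*}
The lower coefficients of the cubic have absolute values summing to
$\xi+v-1<1$, and $u\ne v$. Its roots therefore satisfy $0<|z|<1$. Every
nonconstant monic integer factor of the quintic must then vanish at $c_0$ and
$\bar c_0$, so the quintic is irreducible. If $c_0^j$ were real for some
$j\ge1$, it would lie in a proper subfield of the quintic field $\Q(c_0)$ and
so be rational. All five roots would then have the same modulus, which is
false. Hence $\arg c_0\notin\pi\Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $n\ge10$]
Take $c_0$ and $a^0$ from Lemma~\ref{lem:base}, and put $\mu=1$ and $N=h-2$.
Lemma~\ref{lem:recurrent}(2) provides an $N$-recurrent set.

\smallskip
\emph{Rigid sequences.}
Let $\Rg$ be the closed family of integer sequences bounded by $h+1$ that
satisfy, after a possible change of overall sign, one of
\begin{enumerate}
\item[(R1)] $\alpha_0\ge h$ and $\alpha_2\le-h$;
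\item[(R2)] $\alpha_1\ge h$, $\alpha_2\ge2$, $\alpha_3\le-h$, and $\alpha_4\le-2$.
\end{enumerate}
By \eqref{eq:AB}, the states of such a sequence satisfy $|x_j|<1.22$. Then
\eqref{eq:recursion} gives $|Bx_j-\alpha_{j+2}|<3.16$. Consequently
\[
 x_j<-0.5\quad\text{if }\alpha_{j+2}\le-h,\qquad
 x_j<0.11\quad\text{if }\alpha_{j+2}\le-2.
\]
Suppose that $\nu_0\ne0$ in \eqref{eq:test}. Under (R1) we have $\nu_0\le-1$,
so $y_0<-1.5$. Under (R2) we have $\nu_1\le0$ and $\nu_2\le h-2$. If
$\nu_0\le-1$, then $y_1<-2$. If $\nu_0\ge1$, then by \eqref{eq:AB},
\[
 y_2<0.11+A^2-B+h-2\le0.11+A-3\le-1.3.
\]
Each case contradicts $X<1.1$. So the members of $\Rg$ are rigid.

\smallskip
\emph{The two sequences.}
Let $\sigma_j=1$ for $j\equiv2,3\pmod4$ and $\sigma_j=-1$ otherwise, so that
$\sigma_j=\sgn a^0_j$. For $j<k+L$ put $a_j=a'_j=a^0_j$, except that
$a'_k=h-1$. For $j\ge k+L$ put $M_j=(h+2)/2-\sigma_j\delta_j$, an integer in
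$[2,h]$, and
\[
 (a_j,a'_j)=
 \begin{cases}
 (\sigma_{j-1}h,\ \sigma_jM_j),&j\text{ odd},\\
 (\sigma_{j-1}M_j,\ \sigma_jh),&j\text{ even}.
 \end{cases}
\]
Since $a_k=h$, (S1) holds. We have $\sigma_{j-1}=\sigma_j$ for odd $j$ and
$\sigma_{j-1}=-\sigma_j$ for even $j$. So (S2) holds with
$\kappa_j=\sigma_j(h-2)/2$ for odd $j$ and $\kappa_j=-\sigma_j(3h+2)/2$ for
even $j$.

We check (S3). After its first entry, $a'$ has the pattern
\[
 h,\ *,\ -h,\ -*,\ h,\ *,\ -h,\ -*,\ \dots,
\]
where each $*$ is an integer in $[2,h]$. Call the positions of the displayed
entries $\pm h$ \emph{main}. In $a'$ these are the even positions. The sequence
$a$ has the same pattern, with one extra entry $h$ inserted at position
$k+L-1$. Its main positions are the even $j\le k+L-3$ and the odd $j\ge k+L$,
and
\[
 (a_{k+L-4},\dots,a_{k+L+3})=(h,-h,-h,h,h,*,-h,-*).
\]

Because $k\equiv3\pmod4$, we have $\sigma_{j+k}=\sigma_j$ for odd $j$. Entries
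of absolute value less than $h$ occur in $a'$ only at odd positions. In $a$
they occur only at $j=1$, $j=3$, and even $j>k+L$, where the sign is
$\sigma_{j-1}$. For $L\ge8$, it follows in every case that $j+k$ is a main
position with the same sign as position $j$. Passing to $\alpha^S$ therefore
changes some main entries from $\pm h$ to $\pm(h+1)$ and changes nothing else.
This is the first part of (S3).

A tail of $\alpha^S$ beginning at a main position satisfies (R1) up to sign.
So does the tail beginning at $k+L-2$ when $\alpha=a$. Every other tail begins
immediately before a main position and satisfies (R2) up to sign. This
includes the tail at position $1$, since (R2) places no condition on
$\alpha_0$. Thus (S3) holds, and Proposition~\ref{prop:perturbation} applies.
\end{proof}

\section{Further questions}

Let $\vartheta_n$ be the supremum of $\vartheta(D)$ over all non-real collinear
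dendrites with $n$ maps. Theorem~\ref{thm:gaps} gives
\[
 \tfrac12\le\limsup_{n\to\infty}\vartheta_n\sqrt n\le2,
\]
and the exact value remains open.

The parameters in Theorem~\ref{thm:main} come from an infinite sequence of
choices, whereas those in Proposition~\ref{prop:explicit} are algebraic. We do
not know whether $\varepsilon$ and $c$ in Theorem~\ref{thm:main} can always be
taken algebraic. One may also ask for the Hausdorff dimension of the set of
$\varepsilon$ for which some non-real $c$ makes $E(c,D_\varepsilon)$ a dendrite.

\end{document}
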